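\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}}
\def\mH{\mathbb{H}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Compactness and blow-up in the small order limit\\ of the fractional Lane--Emden problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the least-energy solutions of $(-\Delta)^su=u^{p-1}$ in a bounded Lipschitz set $\Omega\subset\R^N$ as $s\to0^+$, for arbitrary exponents $2<p<2^*_s$. If $(p-2)/s$ tends to a number smaller than $4/N$, then suitably normalized solutions converge uniformly, along a subsequence, to a ground state or to the first eigenfunction of the logarithmic Laplacian. If $(p-2)/s\to4/N$, then they blow up with an explicit profile at a minimum point of $\cR(x)=\int_{\R^N\setminus\Omega}|x-y|^{-2N}dy$, and their maximum $M$ obeys the law $2^*_s-p\sim C_N(M^{-2}-M^{-2^*_s})\min\cR$ with an explicit constant $C_N$. No relation between the speeds of $s$ and $(2^*_s-p)/s$ is required. This settles the two extremal cases left open by Hern\'andez-Santamar\'ia and Salda\~na. The proof relies on a second variation estimate and on a Sobolev inequality with an asymptotically sharp remainder that measures the zero set of a function.
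\end{abstract}

\noindent{\bf 2020 MSC} 35B40; 35B44, 35B33, 35R11, 35S15

{\small\noindent{\bf Keywords:} logarithmic Laplacian, small order limit, least-energy solution, blow-up rate, Robin function}

\section{Introduction}

In nonlocal models the order of the diffusion is a parameter that can be optimized, and the best value is sometimes close to zero. This happens, for instance, in population dynamics \cite{PV} and in image processing \cite{AB}. It is therefore useful to know what remains of a nonlinear fractional equation when its order vanishes. The basic example is
\begin{align}\label{P}
(-\Delta)^su=|u|^{p-2}u\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega,
\end{align}
where $N\geq1$, $\Omega\subset\R^N$ is a bounded open Lipschitz set, $s\in(0,\frac14)$, and $2<p<2^*_s:=\frac{2N}{N-2s}$. The interval of admissible exponents shrinks to a point as $s\to0^+$, and the relevant parameter is the limit $\mu\in[0,\frac4N]$ of $\frac{p-2}{s}$.

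Hern\'andez-Santamar\'ia and Salda\~na \cite[Theorem 1.1]{HS} considered exponents $p=p(s)$ of class $C^1$ with $\mu=p'(0)\in(0,\frac4N)$. They proved that least-energy solutions of \eqref{P} converge in $L^2$, along a subsequence, to a least-energy solution of
\begin{align}\label{L}
L_\Delta u=\mu\,u\ln|u|\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega.
\end{align}
Here $L_\Delta$ is the logarithmic Laplacian of Chen and Weth \cite{CW}, whose symbol is $2\ln|\zeta|$. The values $\mu=0$ and $\mu=\frac4N$ were left open in \cite[Remark 7.1]{HS}. The second one includes the natural choice $p=2+\frac{4s}N$, as well as every exponent between this one and $2^*_s$. We are thus led to ask:
\begin{center}
\emph{How do least-energy solutions of \eqref{P} behave as $s\to0^+$ if $p\in(2,2^*_s)$ is arbitrary?}
\end{center}

To state the answer, let $\lambda_{1,s}$ be the first Dirichlet eigenvalue of $(-\Delta)^s$ in $\Omega$, and let $\varphi_1$ be the nonnegative $L^2$-normalized first Dirichlet eigenfunction of $L_\Delta$. With $\psi=\Gamma'/\Gamma$, set
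\begin{align}\label{consts}
\cR(x):=\int_{\R^N\setminus\Omega}\frac{dy}{|x-y|^{2N}},\qquad
b_N:=\frac{\Gamma(N)}{\pi^{N/2}\Gamma(\frac N2)},\qquad
\beta_N:=\big(2e^{\psi(N/2)}\big)^{N/2}.
\end{align}
The function $\cR$ attains its minimum $\cR_*>0$ in $\Omega$. The energy space $\mH(\Omega)$ of $L_\Delta$, the functionals $J_s$ and $J_0$, and the norms are defined in Section \ref{sec:not}.

\begin{theorem}\label{main}
Let $N\geq1$ and let $\Omega\subset\R^N$ be a bounded open Lipschitz set. Let $s_k\in(0,\frac14)$ and $p_k\in(2,2^*_{s_k})$ satisfy
\[
s_k\to0,\qquad \mu_k:=\frac{p_k-2}{s_k}\to\mu\in\big[0,\tfrac4N\big],
\]
and let $u_k$ be a positive least-energy solution of \eqref{P} with $(s,p)=(s_k,p_k)$.
\begin{enumerate}
\item[(i)] If $\mu=0$, then
\[
\lambda_{1,s_k}^{-1/(p_k-2)}\,u_k\to\exp\Big(-\int_\Omega\varphi_1^2\ln\varphi_1\,dx\Big)\varphi_1\qquad\text{uniformly in $\R^N$ and in $\mH(\Omega)$.}
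\]
\item[(ii)] If $0<\mu<\frac4N$, then a subsequence of $(u_k)$ converges uniformly in $\R^N$ and in $\mH(\Omega)$ to a least-energy solution $u_0\in C(\R^N)$ of \eqref{L}. Along it, $\|u_k\|_{s_k}\to|u_0|_2$ and $s_k^{-1}J_{s_k}(u_k)\to J_0(u_0)$.
\item[(iii)] If $\mu=\frac4N$, then $\|u_k\|_{s_k}^2\to\beta_N^2/b_N$ and $M_k:=\max u_k\to\infty$. If $u_k(x_k)=M_k$ and $r_k:=(\beta_N/M_k)^{2/(N-2s_k)}$, then
\begin{align}\label{profile}
M_k^{-1}u_k(x_k+r_ky)\to(1+|y|^2)^{-N/2}\qquad\text{uniformly in $\R^N$ and in $L^2(\R^N)$.}
\end{align}
Every limit point of $(x_k)$ lies in $\Omega$ and minimizes $\cR$, and
\begin{align}\label{rate}
\lim_{k\to\infty}\frac{2^*_{s_k}-p_k}{M_k^{-2}-M_k^{-2^*_{s_k}}}=2b_N\beta_N^2\,\cR_*.
\end{align}
\end{enumerate}
\end{theorem}

Since $0<\mu_k<\frac4{N-2s_k}$, every admissible sequence with $s_k\to0$ has a subsequence covered by one of the three cases. Our main contribution is (iii). It involves two independent small parameters, $s$ and $(2^*_s-p)/s$, and \eqref{rate} holds whatever their relative size. In particular, it reveals a transition when $2^*_s-p$ is exponentially small in $1/s$, see Remark \ref{rmk:regimes}. The role usually played by the Robin function is taken here by the elementary integral $\cR$.

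Theorem \ref{main} also gives information on \eqref{L} near its critical parameter.

\begin{theorem}\label{main2}
Let $\Omega$ be as above and let $\nu_j\in(0,\frac4N)$ tend to $\frac4N$. For each $j$, let $U_j$ be any least-energy solution of \eqref{L} with $\mu=\nu_j$ that arises as a limit in Theorem \ref{main}(ii), and let $M_j:=\max U_j=U_j(x_j)$. Then $M_j\to\infty$, every limit point of $(x_j)$ minimizes $\cR$,
\[
M_j^{-1}U_j\big(x_j+(\beta_N/M_j)^{2/N}y\big)\to(1+|y|^2)^{-N/2}\quad\text{uniformly in }\R^N,
\]
and
\[
\lim_{j\to\infty}\Big(\frac4N-\nu_j\Big)\frac{M_j^2}{\ln M_j}=\frac8Nb_N\beta_N^2\,\cR_*.
\]
\end{theorem}

The difficulty in (iii) is that the usual tools of blow-up analysis degenerate with $s$: the gain of integrability and of regularity tends to zero, and the limiting nonlinearity is not differentiable at the origin. We work instead on the sphere. The second variation shows that a minimizer is close to a constant, with a rate (Lemma \ref{lem:close}). The Dirichlet condition forces it to vanish on a small set, and we prove that, to leading order, the energy cost of this depends only on the \emph{measure} of the set (Proposition \ref{prop:deficit}). This is the origin of $\cR$. Matching upper and lower bounds for the energy then determine both the point and the rate of concentration.

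Several ideas in this scheme come from earlier work. The second variation argument is a quantitative form of that of Frank and Lieb \cite{FL}, with the normalization of Hersch \cite{He}. The splitting of a perturbation according to its size in Proposition \ref{prop:deficit} is inspired by Dolbeault, Esteban, Figalli, Frank, and Loss \cite{DEFFL}. Chen, Lu, and Tang \cite{CLT} extended their work to obtain stability of the fractional Sobolev inequality with the optimal order as $s\to0^+$; there the remainder is the distance to the optimizers. Locating blow-up points by energy expansions is classical, see \cite{DK} and its references. The decomposition of the kernel in Section \ref{sec:unif} was used by Feulefack, Jarohs, and Weth \cite{FJW} to prove uniform bounds and compactness for eigenfunctions.

We now compare our results with the literature. The analysis of \cite{HS} was extended to sublinear problems in \cite{AS} and to weighted, Brezis--Nirenberg, and logistic problems in \cite{AGV}. For $\mu\in(0,\frac4N)$ the solutions of \eqref{L} are now known to be bounded; see \cite[Theorem 1.3]{AMP} and the result of Arora and Jarohs quoted there. The closest work on the small order limit is by Prajapati, Rai, and Goel \cite{PRG}. For ground states of prescribed mass with $p=2+\mu s$ and $0<\mu<\frac4N$, they obtain an $L^\infty$ bound independent of $s$ and strong convergence in $\mH(\Omega)$. Thus the new point in (ii) is the uniform convergence. They also show that \eqref{L} has no least-energy solution for $\mu=\frac4N$, and they compute the corresponding level. To our knowledge, the limit of the solutions of \eqref{P} had not been determined for $\mu=0$ or $\mu=\frac4N$. The profile in \eqref{profile} is, up to the factor $\beta_N$, the entire solution of the critical logarithmic equation classified in \cite{FKT,CZ}.

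For a \emph{fixed} order, the limit $p\to2$ is studied in \cite{DIS}. The limit $p\to2^*_s$ goes back to \cite{BP,Han,Rey} when $s=1$. For fixed $s\in(0,1)$, smooth $\Omega$, and $N\geq2$, De Marchis, Ianni, and Salda\~na \cite{DMIS} recently proved that low-energy solutions blow up at a critical point of the fractional Robin function, and they computed the limit of $(2^*_s-p)M^2$. We do not use these results, which make no claim of uniformity in $s$.

\medskip

Section \ref{sec:not} fixes the notation. Section \ref{sec:aux} contains the Sobolev inequality with remainder, and Section \ref{sec:unif} the estimates that give uniform convergence. In Section \ref{sec:crit} we expand the energy in the critical case. The two theorems are proved in Section \ref{sec:conv}, and Section \ref{sec:rmk} collects some consequences and open questions.

\section{Definitions and notations}\label{sec:not}

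We write $q:=2^*_s$, so that $1-\frac2q=\frac{2s}N$ and $\frac{q-2}s=\frac{2q}N=\frac4{N-2s}$. Along a sequence we often drop the index from $s_k$, $p_k$, and $q_k$. Estimates are meant for large $k$, the constants $c,C>0$ do not depend on $k$, and $\sim$ means that the quotient tends to $1$. The norm of $L^r(\R^N)$ is $|\cdot|_r$.

\medskip

Let $\cH^s_0(\Omega):=\{u\in H^s(\R^N):u=0\text{ in }\R^N\setminus\Omega\}$ and $\|u\|_s^2:=\int|\zeta|^{2s}|\widehat u|^2d\zeta$. The sharp Sobolev inequality \cite{Lieb} reads
\begin{align}\label{sob}
|u|_q^2\leq\kappa_s\|u\|_s^2,\qquad \kappa_s=\frac{\Gamma(\frac N2-s)}{\Gamma(\frac N2+s)}|\Sp^N|^{-\frac{2s}N}.
\end{align}
Since $|\Sp^N|=2^N/b_N$, we have
\begin{align}\label{kappa}
\lim_{s\to0^+}\frac{\ln\kappa_s}s=-\frac2N\ln\frac{\beta_N^2}{b_N}.
\end{align}
A \emph{least-energy solution} of \eqref{P} is a minimizer of $J_s(u):=\frac12\|u\|_s^2-\frac1p|u|_p^p$ among all $u\in\cH_0^s(\Omega)\setminus\{0\}$ with $\|u\|_s^2=|u|_p^p$. Equivalently, it attains
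\begin{align}\label{S}
S_{s,p}:=\min_{u\in\cH^s_0(\Omega)\setminus\{0\}}\frac{\|u\|_s^2}{|u|_p^2}\qquad\text{and satisfies}\qquad\|u\|_s^2=|u|_p^p=S_{s,p}^{\frac p{p-2}}.
\end{align}
Such solutions exist and have a strict sign in $\Omega$ \cite[Theorem 6.1]{HS}. We put $S_k:=S_{s_k,p_k}$ and note that $S_{s,2}=\lambda_{1,s}$.

We use the following standard regularity fact, only qualitatively and for fixed $s$. If $2\leq p<q$ and $\Lambda>0$, a nonnegative weak solution of the Dirichlet problem for $(-\Delta)^sV=\Lambda V^{p-1}$ in a bounded Lipschitz set is bounded, continuous in $\R^N$, and locally Lipschitz inside the set. This follows from the subcritical bootstrap and the linear theory in \cite[Chapter 2]{FR}. As $2s<1$, the equation then holds pointwise, with the absolutely convergent integral
\[
(-\Delta)^sV(x)=c_{N,s}\int_{\R^N}\frac{V(x)-V(x+y)}{|y|^{N+2s}}\,dy,\qquad c_{N,s}=\frac{s\,4^s\,\Gamma(\frac N2+s)}{\pi^{N/2}\,\Gamma(1-s)}.
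\]

\medskip

Let $c_N:=\pi^{-N/2}\Gamma(\frac N2)$ and $\rho_N:=2\ln2+\psi(\frac N2)+\Gamma'(1)$. The Hilbert space $\mH(\Omega)$ consists of the functions $u\in L^2(\R^N)$ that vanish outside $\Omega$ and satisfy
\[
\|u\|^2:=\frac{c_N}2\iint_{|x-y|\leq1}\frac{(u(x)-u(y))^2}{|x-y|^N}\,dx\,dy<\infty.
\]
The symmetric bilinear form $\cE_L$ of $L_\Delta$ is determined by
\begin{align}\label{EL}
\cE_L(u,u)=\|u\|^2-c_N\iint_{|x-y|>1}\frac{u(x)u(y)}{|x-y|^N}\,dx\,dy+\rho_N|u|_2^2.
\end{align}
The last two terms are continuous in $L^2(\Omega)$. We recall the following facts from \cite{CW}, see also \cite{HS}. The space $\mH(\Omega)$ embeds compactly in $L^2(\Omega)$, and $C_c^\infty(\Omega)$ is dense in it. For $\varphi\in C^\infty_c(\Omega)$ and $u\in\mH(\Omega)$ one has $\cE_L(u,\varphi)=\int uL_\Delta\varphi$ and
\begin{align}\label{Ls}
\cL_s\varphi:=\frac{(-\Delta)^s\varphi-\varphi}s\to L_\Delta\varphi\quad\text{in }L^2(\R^N)\text{ as }s\to0^+.
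\end{align}
Moreover, $\cE_L(|u|,|u|)<\cE_L(u,u)$ if $u$ changes sign. Hence first eigenfunctions do not change sign, and $\varphi_1$ is the only nonnegative minimizer of $\cE_L(u,u)$ under the constraint $|u|_2=1$. From $2s\ln|\zeta|\leq|\zeta|^{2s}-1$ and density we get
\begin{align}\label{ELs}
\cE_L(u,u)\leq\frac{\|u\|_s^2-|u|_2^2}s\qquad\text{for }u\in\cH_0^s(\Omega)\subset\mH(\Omega).
\end{align}

By \cite[Proposition 3.8]{HS}, $u^2\ln|u|$ is integrable for $u\in\mH(\Omega)$. For $\mu\in(0,\frac4N)$, a \emph{least-energy solution} of \eqref{L} is a weak solution that minimizes
\[
J_0(u):=\frac12\cE_L(u,u)-\frac\mu4\int_\Omega u^2(\ln u^2-1)
\]
on $\cN_0:=\{u\in\mH(\Omega)\setminus\{0\}:\cE_L(u,u)=\mu\int u^2\ln|u|\}$. On this set, $J_0(u)=\frac\mu4|u|_2^2$.

\medskip

Finally, $\Omega$ satisfies a uniform exterior cone condition, so $\cR=\infty$ in $\R^N\setminus\Omega$. The function $\cR$ is positive and continuous in $\Omega$, and it is lower semicontinuous in $\R^N$ by Fatou's lemma. Therefore $\cR_*=\min_{\R^N}\cR$ is attained, and only at points of $\Omega$.

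\section{Auxiliary results}\label{sec:aux}

\subsection{Passing to the sphere}

Let $\sigma$ be the uniform probability measure on $\Sp^N$. For functions on $\Sp^N$, integrals and the norms $|\cdot|_r$ refer to $\sigma$. Set
\[
\Pi(y):=\Big(\frac{2y}{1+|y|^2},\frac{1-|y|^2}{1+|y|^2}\Big),\qquad Q(y):=\frac{b_N}{(1+|y|^2)^N}.
\]
For $t>0$ and $\xi\in\R^N$, let $\Pi_{t,\xi}(x):=\Pi(\frac{x-\xi}t)$ and $Q_{t,\xi}(x):=t^{-N}Q(\frac{x-\xi}t)$. The map $\Pi_{t,\xi}$ carries the measure $Q_{t,\xi}\,dx$ to $\sigma$. The \emph{$(t,\xi)$-lift} of $u\in H^s(\R^N)$ is the function $v\in H^s(\Sp^N)$ defined by
\[
u=Q_{t,\xi}^{1/q}\;v\circ\Pi_{t,\xi}.
\]
Let $v^{(l)}$ be the component of $v$ in the spherical harmonics of degree $l$. By conformal invariance \cite{Lieb,Be}, $|u|_q=|v|_q$ and
\begin{align}\label{A}
\kappa_s\|u\|_s^2=\cA_s(v):=\sum_{l\geq0}\gamma_l|v^{(l)}|_2^2,\qquad\gamma_0=1,\quad\frac{\gamma_{l+1}}{\gamma_l}=1+\frac{4s}{N+2l-2s}.
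\end{align}
We also use the standard representation
\begin{align}\label{D}
\cD_s(v):=\frac{\cA_s(v)-|v|_2^2}s=C_{N,s}\iint\frac{(v(\omega)-v(\omega'))^2}{|\omega-\omega'|^{N+2s}}\,d\sigma(\omega)\,d\sigma(\omega'),\qquad C_{N,s}>0,
\end{align}
which is the ground state representation associated with $\kappa_s(-\Delta)^sQ^{1/q}=Q^{1-1/q}$. The Sobolev inequality and the identity $\gamma_1=q-1$ give, for $v\in H^s(\Sp^N)$,
\begin{align}\label{SP}
s\,\cD_s(v)\geq|v|_q^2-|v|_2^2,\qquad\cD_s(v)\geq\frac{q-2}s\Big(|v|_2^2-\Big(\int v\Big)^2\Big).
\end{align}

\begin{lemma}\label{lem:comm}
For $v\in H^s(\Sp^N)$ it holds that $\sum_{j=1}^{N+1}\cA_s(\omega_jv)\leq\sum_{l\geq0}\gamma_{l+1}|v^{(l)}|_2^2$.
\end{lemma}
\begin{proof}
The left-hand side is a continuous quadratic form that is invariant under $O(N+1)$. The spaces of spherical harmonics are irreducible and pairwise inequivalent, so they are orthogonal for this form by Schur's lemma. If $Y$ is a spherical harmonic of degree $l$, then $\omega_jY$ has components of degree at most $l+1$. Since $\gamma_l$ increases with $l$, we get $\sum_j\cA_s(\omega_jY)\leq\gamma_{l+1}\sum_j|\omega_jY|_2^2=\gamma_{l+1}|Y|_2^2$.
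\end{proof}

\begin{lemma}[Hersch normalization]\label{lem:hersch}
If $\varrho$ is a bounded probability density with compact support in $\R^N$, then $\int\varrho\,\Pi_{t,\xi}\,dx=0$ for some $t>0$ and $\xi\in\R^N$.
\end{lemma}
\begin{proof}
The function $\Psi(t,\xi):=\int\varrho(x)\ln\frac{t^2+|x-\xi|^2}t\,dx$ is bounded below by each of $\ln t$, $-\ln t-C$, and $\int\varrho\ln(2|x-\xi|)\,dx$. It therefore has a minimum point, and the equation $\nabla\Psi=0$ is the claim.
\end{proof}

\subsection{A Sobolev inequality with a remainder given by the zero set}

The cost of vanishing on a set of measure $m\in(0,1)$ will turn out to be
\[
\Phi_s(m):=\frac{m^{2/q}-m}s.
\]
Since $x\leq e^x-1\leq xe^x$,
\begin{align}\label{Phibd}
\tfrac2N\,m\ln\tfrac1m\leq\Phi_s(m)\leq\tfrac2N\,m^{2/q}\ln\tfrac1m.
\end{align}

\begin{lemma}\label{lem:Phi}
If $s_k,m_k,m_k'\to0^+$, then
\[
m_k^{2/q_k}=o\big(\Phi_{s_k}(m_k)\big)\qquad\text{and}\qquad\frac{\Phi_{s_k}(m_k)}{\Phi_{s_k}(m'_k)}=\Big(\frac{m_k}{m_k'}\Big)^{1+o(1)}.
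\]
\end{lemma}
\begin{proof}
Using $1-e^{-x}\geq\frac x{1+x}$, we find
\[
\frac{m^{2/q}}{\Phi_s(m)}=\frac s{1-m^{2s/N}}\leq s+\frac N{2\ln(1/m)},\qquad\frac{d\ln\Phi_s(m)}{d\ln m}=1-\frac2N\,\frac{m^{2/q}}{\Phi_s(m)}.
\]
The first relation gives the first claim. The second claim follows from the mean value theorem.
\end{proof}

\begin{proposition}\label{prop:deficit}
Let $s_k\to0^+$ and let $w_k\in H^{s_k}(\Sp^N)$ satisfy
\[
w_k\geq-1,\qquad\int w_k=0,\qquad Z_k:=|w_k|_{q_k}\to0,\qquad m_k:=\sigma(\{w_k=-1\})>0.
\]
Then
\[
\frac{\cA_{s_k}(1+w_k)-|1+w_k|_{q_k}^2}{s_k}\geq(1-o(1))\,\Phi_{s_k}(m_k)-o(Z_k^2).
\]
\end{proposition}
\begin{proof}
We omit $k$, assume that $q\leq3$, and write $\lambda:=\frac{q-2}s\leq8$. By concavity, $|1+w|_q^2\leq1+\frac2q\int((1+w)^q-1)$. Since $w$ has mean zero, the left-hand side of the claim is at least
\[
\cD_s(w)-\int G(w),\qquad\text{where }G(\tau):=\frac1s\Big[\frac2q\big((1+\tau)^q-1-q\tau\big)-\tau^2\Big].
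\]
We have $G(0)=G'(0)=0$ and $G''(\tau)=\frac2s[(q-1)(1+\tau)^{q-2}-1]\leq2\lambda(1+2\tau_+)$. Hence
\begin{align}\label{G}
G(\tau)\leq\lambda(1+2\tau_+)\tau^2\qquad\text{for }\tau\geq-1.
\end{align}
Fix $\eta\in(0,\frac12)$ and write $w=w_0+z-f$, with $z:=(w-\eta)_+$ and $f:=(-w-\eta)_+$. Each of $w_0$, $z$, and $-f$ is a nondecreasing function of $w$, so \eqref{D} gives
\[
\cD_s(w)\geq\cD_s(w_0)+\cD_s(z)+\cD_s(f).
\]
Note that $\theta:=\sigma(\{|w|>\eta\})$ satisfies $m\leq\theta\leq Z^2/\eta^2\to0$. Below, $C$ does not depend on $\eta$.

\emph{Step 1: small values.} On $\{|w|\leq\eta+\eta^2\}$ we have $|w|\leq(1+\eta)|w_0|$, so $G(w)\leq(\lambda+C\eta)w_0^2$ by \eqref{G}. Moreover, $|\int w_0|=|\int(z-f)|\leq Z^2/\eta$. By the second inequality in \eqref{SP},
\begin{align}\label{st1}
\cD_s(w_0)-\int_{\{|w|\leq\eta+\eta^2\}}G(w)\geq-C\eta Z^2-\lambda\eta^{-2}Z^4.
\end{align}

\emph{Step 2: positive values.} On $\{w>\eta+\eta^2\}=\{z>\eta^2\}$, the function $v:=1+w$ satisfies $1\leq v\leq Kz$ with $K:=1+2\eta^{-2}$, and $0\leq v^2-z^2\leq4v$. On this set,
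\[
(v^2-z^2)(v^{q-2}-1)\leq4(q-2)v^{q-1}\ln v\leq4(q-2)K^2z^2v^{q-2}.
\]
Consequently, as soon as $Ke^{4K^2}Z\leq1$,
\[
sG(w)\leq v^2(v^{q-2}-1)\leq z^2\big[v^{q-2}\big(1+4K^2(q-2)\big)-1\big]\leq z^2\big[(z/Z)^{q-2}-1\big].
\]
On the other hand, $|z|_q\leq Z$ and \eqref{SP} imply that $s\,\cD_s(z)\geq\int z^2[(z/Z)^{q-2}-1]$. On $\{0<z\leq\eta^2\}$, whose measure is at most $\theta$, this integrand is at least $(q-2)z^2\ln(z/Z)\geq-(q-2)Z^2$. Thus
\begin{align}\label{st2}
\cD_s(z)-\int_{\{w>\eta+\eta^2\}}G(w)\geq-\lambda\theta Z^2.
\end{align}

\emph{Step 3: negative values.} On $\{w<-\eta-\eta^2\}$ we have $G(w)\leq\lambda\leq\lambda\eta^{-4}f^2$. H\"older's inequality gives $|f|_2^2\leq\theta^{2s/N}|f|_q^2$, so $\cD_s(f)\geq\frac2N\ln(1/\theta)|f|_2^2$ by \eqref{SP}. Hence
\begin{align}\label{st3}
\cD_s(f)-\int_{\{w<-\eta-\eta^2\}}G(w)\geq(1-o(1))\,\cD_s(f).
\end{align}
The function $g:=f/(1-\eta)$ equals $1$ on $\{w=-1\}$. Let $a:=\int_{\{w>-1\}}g^q$. By H\"older's inequality, for integrals and for sums of two terms,
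\[
|g|_2^2\leq m+a^{2/q}\theta^{2s/N},\qquad|g|_q^2=(a+m)^{2/q}\geq a^{2/q}\theta^{2s/N}+m^{2/q}(1-\theta)^{2s/N}.
\]
We subtract these inequalities and use \eqref{SP} and Lemma \ref{lem:Phi} to obtain
\begin{align}\label{st4}
\cD_s(g)\geq(1-\theta)\,\Phi_s\Big(\frac m{1-\theta}\Big)=(1+o(1))\,\Phi_s(m).
\end{align}

Combining \eqref{st1}--\eqref{st4}, we arrive at
\[
\cD_s(w)-\int G(w)\geq\big((1-\eta)^2-o(1)\big)\Phi_s(m)-(C\eta+o(1))Z^2.
\]
As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{Uniform bounds and equicontinuity}\label{sec:unif}

The next result is stated for dilations of $\Omega$, so that it applies in all three cases of Theorem \ref{main}.

\begin{proposition}\label{prop:equi}
Let $s_k\to0^+$, $p_k\in[2,q_k)$, $\Lambda_k=1+O(s_k)$, and $\Omega_k:=(\Omega-\xi_k)/t_k$ with $\xi_k\in\R^N$ and $t_k\in(0,1]$. Let $V_k\in\cH_0^{s_k}(\Omega_k)$ be nonnegative solutions of
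\[
(-\Delta)^{s_k}V_k=\Lambda_kV_k^{p_k-1}\quad\text{in }\Omega_k
\]
with $|V_k|_2\leq C$. Assume one of the following conditions:
\begin{enumerate}
\item[(a)] $\limsup\frac{p_k-2}{s_k}<\frac4N$ and $|V_k|_{q_k}\leq C$;
\item[(b)] $|(V_k-T)_+|_{q_k}\to0$ for some $T\geq0$.
\end{enumerate}
Then $(V_k)$ is uniformly bounded and uniformly equicontinuous in $\R^N$.
\end{proposition}
\begin{proof}
Let $j_s(y):=s^{-1}c_{N,s}|y|^{-N-2s}$ and $j_{s,\delta}:=j_s\mathbf 1_{\{|y|>\delta\}}$ for $\delta\in(0,1]$. Recall that $c_{N,s}/s\to c_N>0$. The operator in \eqref{Ls} can be written as
\begin{align}\label{dec}
\cL_sV(x)=\int_{B_\delta}(V(x)-V(x+y))j_s(y)\,dy+\frac{a_s\delta^{-2s}-1}sV(x)-(j_{s,\delta}*V)(x),
\end{align}
where $a_s:=\frac{4^s\Gamma(N/2+s)}{\Gamma(N/2)\Gamma(1-s)}=1+O(s)$. With $q':=\frac{2N}{N+2s}$, we have
\begin{align}\label{ker}
\frac{a_s\delta^{-2s}-1}s\geq2\ln\frac1\delta-C,\qquad|j_{s,\delta}|_{q'}\leq C\delta^{-\frac Nq-2s}.
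\end{align}
For fixed $\delta$, the kernels $j_{s_k,\delta}$ converge in $L^2(\R^N)$.

\emph{Step 1: boundedness.} Suppose that $M:=\max V_k=V_k(x_k)\to\infty$ along a subsequence. In case (a), let $T:=0$ and $\eta:=\sup_k|V_k|_{q_k}$. In case (b), let $\eta>0$ be arbitrary. In both cases $|(V_k-T)_+|_q\leq\eta$ for large $k$. Take $\delta:=(\eta/M)^{q/N}$. Then, for large $k$,
\begin{align*}
(j_{s,\delta}*V_k)(x_k)&\leq T\int_{B_1\setminus B_\delta}j_s+\eta|j_{s,\delta}|_{q'}+|j_{s,1}|_2|V_k|_2\\
&\leq C\delta^{-2s}\big(T\ln\tfrac1\delta+M+1\big)\leq C_1\delta^{-2s}M,
\end{align*}
with $C_1$ independent of $\eta$. The first term of \eqref{dec} is nonnegative at $x_k$. The equation therefore yields $\Lambda_kM^{p-2}\geq(a_s-C_1s)\delta^{-2s}$. Taking logarithms,
\[
\frac{p-2}s\ln M\geq\frac{2q}N\ln\frac M\eta-C_2,
\]
with $C_2$ independent of $\eta$. In case (a) this contradicts $M\to\infty$. In case (b), since $\frac{p-2}s<\frac{2q}N$, it gives $\frac{2q}N\ln\frac1\eta\leq C_2$, which is false for small $\eta$.

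Hence $|V_k|_\infty\leq C$. Since $p-2=O(s)$, it follows that
\begin{align}\label{rhs}
|\cL_{s}V_k|=s^{-1}|\Lambda_kV_k^{p-1}-V_k|\leq C\qquad\text{in }\Omega_k.
\end{align}

\emph{Step 2: decay at the boundary.} We claim that
\[
\ell:=\lim_{r\to0^+}\limsup_{k\to\infty}\ \sup\{V_k(x):\dist(x,\R^N\setminus\Omega_k)\leq r\}=0.
\]
Because $t_k\leq1$, the sets $\Omega_k$ have exterior cones of a common aperture and a common height $h_0\leq1$. Suppose that $\ell>0$ and let $\eta\in(0,\ell/2)$. Choose $r\in(0,h_0)$ such that, for large $k$, $V_k\leq\ell+\eta$ within distance $3r$ of $\R^N\setminus\Omega_k$. Along a subsequence there are $x_k\in\Omega_k$ with $V_k(x_k)>\ell-\eta$ and $d_k:=\dist(x_k,\partial\Omega_k)\to0$.

Let $y_k$ maximize $V_k(x)-3\eta\min\{1,|x-x_k|/d_k\}$ in $\overline{B_{2r}(x_k)}$. This function exceeds $\ell-\eta$ at $x_k$ and is at most $\ell-2\eta$ outside $B_{d_k}(x_k)$. Thus $y_k\in B_{d_k}(x_k)\subset\Omega_k$ and $V_k(y_k)>\ell/2$. For $|y|<r$ we obtain
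\[
V_k(y_k)-V_k(y_k+y)\geq\tfrac\ell2\mathbf 1_{\{y_k+y\notin\Omega_k\}}-3\eta\min\{1,|y|/d_k\}.
\]
Let $I_k:=\int_{d_k}^r\tau^{-1-2s}d\tau$. Then $I_k\to\infty$ and $I_k\geq cd_k^{-2s}$, so $\int_{B_r}\min\{1,|y|/d_k\}j_s\,dy\leq CI_k$.

Next, take an exterior cone with vertex $z_k\in\partial\Omega_k$, where $|z_k-y_k|\leq2d_k$. Its points $x$ with $d_k\leq|x-z_k|\leq r/2$ satisfy $|x-y_k|\leq3|x-z_k|$ and $|x-y_k|<r$. Therefore
\[
\int_{B_r}\mathbf 1_{\{y_k+y\notin\Omega_k\}}j_s\,dy\geq c\int_{d_k}^{r/2}\tau^{-1-2s}d\tau\geq\frac c2I_k.
\]
These constants do not depend on $\eta$ or $r$. Using \eqref{dec} with $\delta=r$, we conclude that $\cL_sV_k(y_k)\geq(c\ell-C\eta)I_k-C(r)$. For small $\eta$ this contradicts \eqref{rhs}.

\emph{Step 3: equicontinuity.} Each $V_k$ is uniformly continuous. If the sequence is not uniformly equicontinuous, then along a subsequence there are $h_k\to0$ and $\eta>0$ such that $W_k:=V_k(\cdot+h_k)-V_k$ has a global maximum $W_k(x_k)\geq\eta$. Then $V_k(x_k+h_k)\geq\eta$, so by Step 2 both $x_k+h_k$ and $x_k$ lie in $\Omega_k$ for large $k$. For fixed $\delta$, \eqref{dec} and \eqref{rhs} give
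\[
C\geq\cL_sW_k(x_k)\geq\frac{a_s\delta^{-2s}-1}sW_k(x_k)-|j_{s,\delta}(\cdot+h_k)-j_{s,\delta}|_2|V_k|_2.
\]
The last term tends to zero, since the kernels converge in $L^2$. By \eqref{ker}, this is a contradiction if $\delta$ is small.
\end{proof}

\section{Energy expansion in the critical case}\label{sec:crit}

In this section $u_k$ is as in Theorem \ref{main}(iii). Set
\begin{align}\label{eps}
\eps_k:=\frac2{s}\Big(\frac1{p}-\frac1{q}\Big)\sim\frac{q-p}{2s}\to0,
\end{align}
and let $\bar m_k$ be the smallest positive solution of $\Phi_{s_k}(\bar m_k)=\eps_k$. By \eqref{Phibd}, $\bar m_k$ exists for large $k$, tends to zero, and satisfies $\bar m_k\geq\eps_k^2$.

By \eqref{S}, $u_k$ minimizes in $\cH^s_0(\Omega)\setminus\{0\}$ the functional
\begin{align}\label{F}
F_k(u):=\frac1s\ln\frac{\kappa_s\|u\|_s^2}{|u|_p^2}=\frac1s\ln\frac{\cA_s(v)}{|v|_q^2}+\eps_kH_k(u),\qquad H_k(u):=\frac{\ln|u|_q-\ln|u|_p}{1/p-1/q},
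\end{align}
where $v$ is any lift of $u$. The first summand is nonnegative by \eqref{SP}. The second satisfies
\begin{align}\label{Hscale}
H_k\big(cV(\tfrac{\cdot-\xi}t)\big)=H_k(V)+N\ln\tfrac1t\qquad\text{for }c,t>0.
\end{align}

\begin{lemma}\label{lem:ent}
For $0\leq V\in L^{7/4}(\R^N)\cap L^\infty(\R^N)$, $V\neq0$, and $r\geq2$, let $\Ent_r(V):=\int\varrho\ln\varrho$, where $\varrho:=V^r/|V|_r^r$. Then $H_k(V)\geq\Ent_{p_k}(V)$. Moreover, if $V_k\geq0$ is bounded in $L^{7/4}\cap L^\infty$ and converges in $L^2$ to a positive multiple of $Q^{1/2}$, then $H_k(V_k)\to h_N:=\int Q\ln Q$.
\end{lemma}
\begin{proof}
The function $\tau\mapsto\ln|V|_{1/\tau}$ is convex, and its derivative is $-\Ent_{1/\tau}(V)$. So $H_k(V)=\Ent_r(V)\geq\Ent_p(V)$ for some $r\in[p,q]$. For the second claim, note that $(V_k)$ converges in $L^{15/8}$ by interpolation and that $V_k^r(1+|\ln V_k|)\leq CV_k^{15/8}$ for $r\in[2,3]$. The generalized dominated convergence theorem then gives $\Ent_{r_k}(V_k)\to h_N$ whenever $r_k\to2^+$.
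\end{proof}

We start with the upper bound.

\begin{lemma}\label{lem:upper}
It holds that
\[
F_k(u_k)\leq\eps_k\Big(1+\ln\frac{b_N\cR_*}{\bar m_k}+h_N+o(1)\Big).
\]
\end{lemma}
\begin{proof}
Let $\cR(\xi)=\cR_*$, and let $\chi\in C_c^\infty(\Omega)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ near $\xi$. Put $I:=\int(1-\chi)^2|x-\xi|^{-2N}dx$ and define $t=t_k\to0$ by $b_Nt^NI=\bar m_k$. We test $F_k$ with $\phi_k:=\chi Q_{t,\xi}^{1/q}$. Its $(t,\xi)$-lift is $v=1-f$, where $f$ is the lift of
\[
(1-\chi)Q_{t,\xi}^{1/q}=(b_Nt^N)^{1/q}g_k,\qquad g_k:=(1-\chi)(t^2+|x-\xi|^2)^{s-\frac N2}.
\]
Let $I_k:=\int(1-\chi)^2(t^2+|x-\xi|^2)^{-N}dx$. Then $I_k\to I$ and $m:=|f|_2^2=b_Nt^NI_k\sim\bar m_k$. Since $1-\chi$ vanishes near $\xi$, we have $|g_k|_2^2=I_k+O(s)$ and $|\nabla g_k|_2\leq C$. From $|\zeta|^{2s}\leq1+s|\zeta|^2$ and \eqref{kappa} we deduce that $\kappa_s\|g_k\|_s^2\leq(1+Cs)I_k^{2/q}$, that is, $\cA_s(f)\leq(1+Cs)m^{2/q}$. By Lemma \ref{lem:Phi},
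\[
\cD_s(v)=\cD_s(f)\leq\Phi_s(m)+Cm^{2/q}=(1+o(1))\eps_k.
\]
As $|v|_q\geq|v|_2\to1$, this gives
\[
\frac1s\ln\frac{\cA_s(v)}{|v|_q^2}\leq\frac1s\ln\frac{\cA_s(v)}{|v|_2^2}\leq\frac{\cD_s(v)}{|v|_2^2}\leq(1+o(1))\eps_k.
\]
By \eqref{Hscale} and Lemma \ref{lem:ent}, applied to $\chi(\xi+t\,\cdot)Q^{1/q}$, we also have $H_k(\phi_k)=\ln(b_NI/\bar m_k)+h_N+o(1)$. This proves the claim with $I$ in place of $\cR_*$. Finally, $I\to\cR_*$ as $\chi$ increases to $\mathbf 1_\Omega$.
\end{proof}

By Lemma \ref{lem:hersch} there are $t_k>0$ and $\xi_k\in\R^N$ such that
\begin{align}\label{bal}
\int u_k^p\,\Pi_{t_k,\xi_k}\,dx=0.
\end{align}
We write the $(t_k,\xi_k)$-lift of $u_k$ as $v_k=A_k(1+w_k)$, with $A_k>0$ and $\int w_k=0$. Since $u_k>0$ in $\Omega$, we have $w_k\geq-1$ and
\begin{align}\label{mk}
m_k:=\sigma(\{w_k=-1\})=b_Nt_k^NR_k,\qquad R_k:=\int_{\R^N\setminus\Omega}\frac{dx}{(t_k^2+|x-\xi_k|^2)^N}.
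\end{align}

\begin{lemma}\label{lem:close}
It holds that $m_k\leq|w_k|_q^2\leq\cA_s(w_k)\leq C\eps_k$. Moreover, $t_k\to0$ and $(\xi_k)$ is bounded.
\end{lemma}
\begin{proof}
Let $\phi_j\in\cH_0^s(\Omega)$ be the product of $u_k$ and the $j$-th component of $\Pi_{t_k,\xi_k}$. By \eqref{bal}, $\int u_k^{p-1}\phi_j=0$. By the equation, $\phi_j$ is then orthogonal to $u_k$ in $\cH^s_0(\Omega)$. The second variation of the quotient in \eqref{S} in the direction $\phi_j$ thus gives
\[
\|\phi_j\|_s^2\geq(p-1)\int u_k^{p-2}\phi_j^2.
\]
We sum over $j$ and use that $\sum_j\phi_j^2=u_k^2$, that $|u_k|_p^p=\|u_k\|_s^2$, and that the lift of $\phi_j$ is $\omega_jv_k$. The result is $\sum_j\cA_s(\omega_jv_k)\geq(p-1)\cA_s(v_k)$. By Lemma \ref{lem:comm} and \eqref{A},
\[
\sum_{l\geq0}\Big(p-2-\frac{4s}{N+2l-2s}\Big)\gamma_l|v_k^{(l)}|_2^2\leq0.
\]
The term with $l=0$ equals $-(q-p)A_k^2$. Hence
\[
\Big(\mu_k-\frac4{N+2-2s}\Big)\cA_s(w_k)\leq\frac{q-p}s.
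\]
Since $\mu_k\to\frac4N$, we get $\cA_s(w_k)\leq C\eps_k$. The other inequalities follow from $m_k\leq|w_k|_2^2$ and \eqref{SP}.

In particular, $\int_\Omega Q_{t_k,\xi_k}=1-m_k\to1$. This integral is at most $\int_{B/t_k}Q$, where $B$ is the ball centered at $0$ with $|B|=|\Omega|$. Therefore $t_k\to0$, and then $\dist(\xi_k,\Omega)\to0$.
\end{proof}

\begin{lemma}\label{lem:profile}
Let $V_k(y):=t_k^{N/q}u_k(\xi_k+t_ky)$ and $U(y):=\beta_N(1+|y|^2)^{-N/2}$. Then $V_k\to U$ uniformly in $\R^N$ and in $L^2(\R^N)$. Moreover, $\|u_k\|_s^2\to\beta_N^2/b_N$ and $H_k(V_k)\to h_N$.
\end{lemma}
\begin{proof}
We first bound $t_k$ from below. Let $\alpha$ be the mass of $u_k^p/|u_k|_p^p$ in $B_{2t_k}(\xi_k)$. The last component of $\Pi$ is at most $1$ everywhere and at most $-\frac35$ outside $B_2$, so \eqref{bal} gives $\alpha\geq\frac38$. By Lemma \ref{lem:ent} and Jensen's inequality,
\[
H_k(u_k)\geq\alpha\ln\frac\alpha{|B_{2t_k}|}+(1-\alpha)\ln\frac{1-\alpha}{|\Omega|}\geq\frac38N\ln\frac1{t_k}-C.
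\]
By Lemma \ref{lem:upper} and $\bar m_k\geq\eps_k^2$, we also have $H_k(u_k)\leq F_k(u_k)/\eps_k\leq2\ln(1/\eps_k)+C$. It follows that
\begin{align}\label{tk}
t_k^{-N}\leq\eps_k^{-6}\qquad\text{and}\qquad F_k(u_k)\to0.
\end{align}
By \eqref{S} and \eqref{kappa},
\[
\ln\|u_k\|_s^2=\frac p{\mu_k}\Big(F_k(u_k)-\frac{\ln\kappa_s}s\Big)\to\ln\frac{\beta_N^2}{b_N}.
\]
Since $\kappa_s\|u_k\|_s^2=A_k^2(1+\cA_s(w_k))$, also $A_k^2\to\beta_N^2/b_N$. Thus $A_kQ^{1/q}$ is bounded in $L^{7/4}\cap L^\infty$ and converges to $U$ in $L^2$.

Lemma \ref{lem:close} gives
\begin{align}\label{Lq}
|V_k-A_kQ^{1/q}|_q=A_k|w_k|_q\leq C\eps_k^{1/2}.
\end{align}
The set $\Omega_k:=(\Omega-\xi_k)/t_k$ has measure at most $C\eps_k^{-6}$. By H\"older's inequality, for $r\in\{\frac74,2\}$,
\[
\|V_k-A_kQ^{1/q}\|_{L^r(\Omega_k)}\leq C\eps_k^{\frac12-6(\frac1r-\frac1q)}\to0,
\]
because the exponent tends to $\frac1{14}$ or $\frac12$. Outside $\Omega_k$ we have $V_k=0$, and $\int_{\R^N\setminus\Omega_k}Q=m_k\to0$. Hence $V_k\to U$ in $L^2(\R^N)$, and $(V_k)$ is bounded in $L^{7/4}(\R^N)$.

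The function $V_k$ solves $(-\Delta)^sV_k=\Lambda_kV_k^{p-1}$ in $\Omega_k$, with
\[
\Lambda_k=t_k^{N(q-p)/q}=t_k^{Nps\eps_k/2}=1+o(s)
\]
by \eqref{tk}. By \eqref{Lq}, condition (b) of Proposition \ref{prop:equi} holds with $T:=\sup_k|A_kQ^{1/q}|_\infty$. So $V_k-U$ is uniformly equicontinuous and tends to zero in $L^2$, which forces it to tend to zero uniformly. The last claim now follows from Lemma \ref{lem:ent}.
\end{proof}

We can now match the lower bound with the upper bound.

\begin{proposition}\label{prop:match}
It holds that $m_k\sim\bar m_k$ and $R_k\to\cR_*$. Every limit point of $(\xi_k)$ minimizes $\cR$.
\end{proposition}
\begin{proof}
We use $\ln x\geq1-\frac1x$, Lemma \ref{lem:close}, and Proposition \ref{prop:deficit} to obtain
\[
\frac1s\ln\frac{\cA_s(v_k)}{|v_k|_q^2}\geq\frac{\cA_s(1+w_k)-|1+w_k|_q^2}{s\,(1+\cA_s(w_k))}\geq(1-o(1))\Phi_s(m_k)-o(\eps_k).
\]
By \eqref{Hscale}, \eqref{mk}, and Lemma \ref{lem:profile}, $H_k(u_k)=\ln(b_NR_k/m_k)+h_N+o(1)$. We insert both estimates in \eqref{F}, compare with Lemma \ref{lem:upper}, and divide by $\eps_k=\Phi_s(\bar m_k)$. With $\tau_k:=m_k/\bar m_k$, Lemma \ref{lem:Phi} yields
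\begin{align}\label{match}
\Big[(1-o(1))\,\tau_k^{1+o(1)}-1-\ln\tau_k\Big]+\ln\frac{R_k}{\cR_*}\leq o(1).
\end{align}
If $\xi_k\to\xi$ along a subsequence, then along it $\liminf R_k\geq\cR(\xi)\geq\cR_*$ by Fatou's lemma. Since $(\xi_k)$ is bounded, the last term on the left of \eqref{match} is at least $-o(1)$. Hence $(\tau_k)$ stays in a compact subset of $(0,\infty)$, and the bracket equals $\tau_k-1-\ln\tau_k+o(1)$. The function $\tau-1-\ln\tau$ is positive except at $\tau=1$. So $\tau_k\to1$ and $R_k\to\cR_*$, and then $\cR(\xi)=\cR_*$ for every limit point $\xi$.
\end{proof}

\section{Convergence of solutions}\label{sec:conv}

For $\mu\in[0,\frac4N)$, let
\[
E_\mu(V):=\cE_L(V,V)-\mu\int_\Omega V^2\ln|V|,\qquad\ell_\mu:=\inf\{E_\mu(V):V\in\mH(\Omega),\ |V|_2=1\}.
\]
The next statement allows $p_k=2$, which we need in the proof of (i).

\begin{proposition}\label{prop:sub}
Let $s_k\to0^+$, $p_k\in[2,q_k)$, and $\frac{p_k-2}{s_k}\to\mu\in[0,\frac4N)$. Let $V_k\geq0$ attain $S_k$, with $|V_k|_{p_k}=1$. Then, along a subsequence, $\frac{S_k-1}{s_k}\to\ell_\mu$ and $V_k$ converges uniformly and in $\mH(\Omega)$ to a minimizer $V$ for $\ell_\mu$. It is a weak solution of $L_\Delta V=\mu V\ln V+\ell_\mu V$ in $\Omega$.
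\end{proposition}
\begin{proof}
If $\varphi\in C_c^\infty(\Omega)$ and $|\varphi|_2=1$, then \eqref{Ls} and a Taylor expansion give $S_k\leq\|\varphi\|_s^2/|\varphi|_p^2=1+sE_\mu(\varphi)+o(s)$. Since $\tau^2\ln|\tau|$ is bounded below, Fatou's lemma shows that $E_\mu$ is upper semicontinuous in $\mH(\Omega)$. By density,
\begin{align}\label{limsup}
\limsup_{k\to\infty}\frac{S_k-1}{s_k}\leq\ell_\mu.
\end{align}
By \eqref{sob} and H\"older's inequality, $S_k\geq\kappa_s^{-1}|\Omega|^{2/q-2/p}\geq1-Cs$. Thus $S_k=1+O(s)$, and $|V_k|_q$ and $|V_k|_2$ are bounded. As $(-\Delta)^sV_k=S_kV_k^{p-1}$ in $\Omega$, Proposition \ref{prop:equi}(a) and the Arzel\`a--Ascoli theorem give a subsequence that converges uniformly to some $V\geq0$ with $|V|_2=1$. By \eqref{ELs},
\begin{align}\label{ELk}
\cE_L(V_k,V_k)\leq\frac{S_k-1}s+\int_\Omega\frac{V_k^p-V_k^2}s=\frac{S_k-1}s+\mu\int_\Omega V^2\ln V+o(1).
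\end{align}
In view of \eqref{EL}, $(V_k)$ is bounded in $\mH(\Omega)$ and converges weakly to $V$. By \eqref{limsup} and \eqref{ELk},
\[
\ell_\mu+\mu\int_\Omega V^2\ln V\leq\cE_L(V,V)\leq\liminf\cE_L(V_k,V_k)\leq\limsup\cE_L(V_k,V_k)\leq\ell_\mu+\mu\int_\Omega V^2\ln V.
\]
Equality holds throughout. Therefore $V$ is a minimizer, $\frac{S_k-1}s\to\ell_\mu$, and $\|V_k\|\to\|V\|$, so the convergence is strong. The equation for $V$ follows by letting $k\to\infty$ in
\[
\int_\Omega V_k\,\cL_s\varphi=\int_\Omega\frac{S_kV_k^{p-1}-V_k}s\,\varphi,\qquad\varphi\in C_c^\infty(\Omega),
\]
and using density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In cases (i) and (ii), $u_k=S_k^{1/(p-2)}V_k$ with $V_k$ as in Proposition \ref{prop:sub}.

\emph{(i)} The only nonnegative minimizer for $\ell_0$ is $\varphi_1$. So the whole sequence $(V_k)$ converges to $\varphi_1$, uniformly and in $\mH(\Omega)$. By Proposition \ref{prop:sub} with exponent $2$, the same holds for the nonnegative $L^2$-normalized first eigenfunctions $\phi_k$ of $(-\Delta)^{s_k}$. The definitions of $\lambda_{1,s}$ and $S_k$ give
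\[
|V_k|_2^2\leq\frac{S_k}{\lambda_{1,s}}\leq|\phi_k|_p^{-2}.
\]
Let $e_1:=\int\varphi_1^2\ln\varphi_1$. By uniform convergence,
\[
\frac{1-|V_k|_2^2}{p-2}=\int_\Omega\frac{V_k^p-V_k^2}{p-2}\to e_1,\qquad\frac{|\phi_k|_p^p-1}{p-2}=\int_\Omega\frac{\phi_k^p-\phi_k^2}{p-2}\to e_1.
\]
Hence $(S_k/\lambda_{1,s})^{1/(p-2)}\to\exp(-e_1)$, which proves (i).

\emph{(ii)} Along a subsequence $S_k^{1/(p-2)}\to e^{\ell_\mu/\mu}$, so $u_k\to u_0:=e^{\ell_\mu/\mu}V$ uniformly and in $\mH(\Omega)$. By the equation for $V$, the function $u_0$ solves \eqref{L}, and so it belongs to $\cN_0$. Every $u\in\cN_0$ satisfies
\[
\mu\ln|u|_2=E_\mu(u/|u|_2)\geq\ell_\mu=\mu\ln|u_0|_2.
\]
Thus $u_0$ is a least-energy solution. Finally, $\|u_k\|_s^2=|u_k|_p^p\to|u_0|_2^2$ and $s^{-1}J_s(u_k)=\frac{\mu_k}{2p}\|u_k\|_s^2\to\frac\mu4|u_0|_2^2=J_0(u_0)$.

\emph{(iii)} We use the notation of Section \ref{sec:crit}. Lemma \ref{lem:profile} gives the limit of $\|u_k\|_s$ and shows that $t_k^{N/q}M_k=|V_k|_\infty\to\beta_N$. Hence
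\[
M_k\to\infty,\qquad r_k\sim t_k,\qquad t_k^N\sim\beta_N^2M_k^{-q}.
\]
Since $V_k\to U$ uniformly and $U$ is strictly radially decreasing, $(x_k-\xi_k)/t_k\to0$. Now \eqref{profile} follows from Lemma \ref{lem:profile}, and the claim on the limit points of $(x_k)$ follows from Proposition \ref{prop:match}. By the same proposition and \eqref{mk}, $\bar m_k\sim b_N\beta_N^2\cR_*M_k^{-q}$. Then \eqref{eps} and Lemma \ref{lem:Phi} give
\[
\frac{q-p}{2s}\sim\Phi_s(\bar m_k)\sim b_N\beta_N^2\cR_*\,\Phi_s(M_k^{-q})=b_N\beta_N^2\cR_*\,\frac{M_k^{-2}-M_k^{-q}}s.
\]
This is \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For fixed $j$, the function $U_j$ is a uniform limit of least-energy solutions of \eqref{P} with $s\to0$ and $\frac{q-p}s\to\frac4N-\nu_j$. We pick one of them, $\tilde u_j$, with parameters $s=\tilde s_j$ and $p=\tilde p_j$, such that
\[
|\tilde u_j-U_j|_\infty+s(1+|\ln M_j|)+\Big|\frac{q-p}{s\,(4/N-\nu_j)}-1\Big|\leq\frac1j.
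\]
Theorem \ref{main}(iii) applies to $(\tilde u_j)$. Let $\tilde M_j$, $\tilde x_j$, and $\tilde r_j$ be the corresponding quantities. Then $M_j\sim\tilde M_j\to\infty$. Since $s\ln M_j\to0$,
\[
\tilde r_j\sim(\beta_N/M_j)^{2/N},\qquad\tilde M_j^{-2}-\tilde M_j^{-q}\sim\frac{4s}NM_j^{-2}\ln M_j.
\]
The rate now follows from \eqref{rate}. By \eqref{profile}, $M_j^{-1}U_j(\tilde x_j+\tilde r_jy)\to(1+|y|^2)^{-N/2}$ uniformly. So $x_j-\tilde x_j=o(\tilde r_j)$, and the remaining claims follow.
\end{proof}

\section{Closing remarks}\label{sec:rmk}

\begin{remark}[The regimes within the critical case]\label{rmk:regimes}
By \eqref{rate} and \eqref{Phibd}, $2\ln M_k\sim\ln(1/\eps_k)$. Suppose that $s\ln\frac1{q-p}\to c\in[0,\infty]$. Then $M_k^{2-q}\to e^{-2c/N}$, and \eqref{rate} becomes
\[
(q-p)M_k^2\sim
\begin{cases}
\frac8Nb_N\beta_N^2\cR_*\,s\ln M_k,&c=0,\\[2pt]
2b_N\beta_N^2\cR_*\,(1-e^{-2c/N}),&c\in(0,\infty].
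\end{cases}
\]
For example, $p=2+\frac{4s}N$ gives $M_k^2\sim\frac N2b_N\beta_N^2\cR_*\,s^{-1}\ln\frac1s$. Furthermore,
\[
|u_k|_2^2=t_k^{2s}|V_k|_2^2\to e^{-2c/N}\beta_N^2/b_N.
\]
So $\|u_k\|_{s_k}$ and $|u_k|_2$ have the same limit, as they do in (ii), if and only if $c=0$.

For the unit ball, $\cR_*=\cR(0)=|\Sp^{N-1}|/N$, and the constant for $c=\infty$ equals
\[
\frac{2^{N+2}\,\Gamma(N)\,e^{N\psi(N/2)}}{N\,\Gamma(N/2)^2}.
\]
This agrees with the limit as $s\to0^+$ of the constant found for fixed $s$ in \cite[Corollary 1.4]{DMIS}.
\end{remark}

\begin{remark}[On the blow-up point]
The function $-\cR$ is one of the renormalized Riesz potentials of O'Hara \cite{OH}, who proved that its extremal point is unique for convex bodies. The argument is short. If $\Omega$ is convex and $d_x(e)$ is the distance from $x$ to $\partial\Omega$ in the direction $e$, then $\cR(x)=\frac1N\int_{\Sp^{N-1}}d_x(e)^{-N}de$. The map $x\mapsto d_x(e)$ is concave, and for $x\neq x'$ we have $d_x(e)\neq d_{x'}(e)$ when $e$ is near the direction of $x'-x$. Hence $\cR$ is strictly convex. In a convex set, therefore, the whole sequence $(x_k)$ converges, and its limit depends only on $\Omega$.
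\end{remark}

\begin{remark}[Open questions]
We do not know for which $\Omega$ and $\mu$ the nonnegative least-energy solution of \eqref{L} is unique. Uniqueness would remove the subsequence from Theorem \ref{main}(ii), and it would extend Theorem \ref{main2} to all nonnegative least-energy solutions. Also, Section \ref{sec:crit} uses minimality in an essential way and does not cover solutions of higher energy. It is natural to ask whether other critical points of $\cR$ occur as blow-up points of such solutions.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AS} F. Angeles, A. Salda\~na, Small order limit of fractional Dirichlet sublinear-type problems, \emph{Fract. Calc. Appl. Anal.} 26 (2023).

\bibitem{AB} H. Antil, S. Bartels, Spectral approximation of fractional PDEs in image processing and phase field modeling, \emph{Comput. Methods Appl. Math.} 17 (2017).

\bibitem{AGV} R. Arora, J. Giacomoni, A. Vaishnavi, The Brezis--Nirenberg and logistic problem for the logarithmic Laplacian, arXiv:2504.18907.

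\bibitem{AMP} R. Arora, T. Mukherjee, K. Perera, Critical growth problems for the logarithmic $p$-Laplacian, arXiv:2612.16202.

\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, \emph{Ann. of Math.} 138 (1993).

\bibitem{BP} H. Brezis, L. A. Peletier, Asymptotics for elliptic equations involving critical growth, in \emph{Partial Differential Equations and the Calculus of Variations, Vol. I}, Birkh\"auser, 1989.

\bibitem{CW} H. Chen, T. Weth, The Dirichlet problem for the logarithmic Laplacian, \emph{Comm. Partial Differential Equations} 44 (2019).

\bibitem{CZ} H. Chen, F. Zhou, On positive solutions of critical semilinear equations involving the logarithmic Laplacian, arXiv:2409.04797.

\bibitem{CLT} L. Chen, G. Lu, H. Tang, Optimal asymptotic lower bound for stability of fractional Sobolev inequality and the stability of Log-Sobolev inequality on the sphere, arXiv:2312.11787.

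\bibitem{DMIS} F. De Marchis, I. Ianni, A. Salda\~na, Asymptotic analysis and uniqueness of positive solutions to slightly subcritical fractional problems in symmetric domains, arXiv:2611.28503.

\bibitem{DK} N. De Nitti, T. K\"onig, Critical functions and blow-up asymptotics for the fractional Brezis--Nirenberg problem in low dimension, arXiv:2111.13417.

\bibitem{DIS} A. Dieb, I. Ianni, A. Salda\~na, Uniqueness and nondegeneracy for Dirichlet fractional problems in bounded domains via asymptotic methods, \emph{Nonlinear Anal.} 236 (2023).

\bibitem{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank, M. Loss, Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence, \emph{Camb. J. Math.} 13 (2025).

\bibitem{FR} X. Fern\'andez-Real, X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Birkh\"auser, 2024.

\bibitem{FJW} P. A. Feulefack, S. Jarohs, T. Weth, Small order asymptotics of the Dirichlet eigenvalue problem for the fractional Laplacian, \emph{J. Fourier Anal. Appl.} 28 (2022).

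\bibitem{FKT} R. L. Frank, T. K\"onig, H. Tang, Classification of solutions of an equation related to a conformal log Sobolev inequality, \emph{Adv. Math.} 375 (2020).

\bibitem{FL} R. L. Frank, E. H. Lieb, A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality, arXiv:1010.5821.

\bibitem{Han} Z.-C. Han, Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8 (1991).

\bibitem{HS} V. Hern\'andez-Santamar\'ia, A. Salda\~na, Small order asymptotics for nonlinear fractional problems, \emph{Calc. Var. Partial Differential Equations} 61 (2022); arXiv:2108.00448.

\bibitem{He} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, \emph{C. R. Acad. Sci. Paris} 270 (1970).

\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, \emph{Ann. of Math.} 118 (1983).

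\bibitem{OH} J. O'Hara, Renormalization of potentials and generalized centers, \emph{Adv. in Appl. Math.} 48 (2012).

\bibitem{PV} B. Pellacci, G. Verzini, Best dispersal strategies in spatially heterogeneous environments: optimization of the principal eigenvalue for indefinite fractional Neumann problems, \emph{J. Math. Biol.} 76 (2018).

\bibitem{PRG} A. Prajapati, A. Rai, D. Goel, Normalized solutions for the logarithmic Laplacian in bounded domains, arXiv:2612.01610.

\bibitem{Rey} O. Rey, Proof of two conjectures of H. Brezis and L. A. Peletier, \emph{Manuscripta Math.} 65 (1989).

\end{thebibliography}

\end{document}
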